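\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\title{\bf Regularity Analysis for Two Coupled Second Order Evolution Equations with Noncommuting Operators}
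\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent{\bf Abstract.} We determine the regularity of two velocity coupled second order evolution equations, one of which is damped, when the elastic, damping and coupling operators are only equivalent to powers of a positive operator $A$. No two of the operators need commute, and their orders are not bounded above. If the coupling operator has the same domain as $A^\al$, then the analyticity and Gevrey exponents found by Deng, Kuang, Liu and Zhang for exact powers persist. If it is equivalent to $A^\al$ only as a quadratic form, then they do not, in contrast with the Chen--Triggiani theorems for direct damping. We find the optimal exponent in this case too, for all values of the parameters.

\smallskip\noindent{\it Keywords. Coupled evolution equations; Indirect damping; Noncommuting operators; Analyticity; Gevrey class}

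\smallskip\noindent{\bf MSC (2020)}: 35B65, 35L90, 47D06, 47A10}

\section{Introduction}

Throughout, $H$ is a complex Hilbert space and $A$ is a self-adjoint, strictly positive operator on $H$. We study the indirectly damped system
\begin{equation}\label{sys}
\left\{\begin{aligned}
u_{tt}&=-A_1u+Cy_t,\\
y_{tt}&=-A_2y-Cu_t-By_t,
\end{aligned}\right.
\end{equation}
where $A_1,A_2,B,C$ are positive self-adjoint operators. Write $T\simeq A^t$ if $\cD(T^{1/2})=\cD(A^{t/2})$ and the norms $\|T^{1/2}x\|$ and $\|A^{t/2}x\|$ are equivalent. We fix $\al,\be\ge0$ and $\ga>0$, and always assume
\[
A_1\simeq A^\ga,\qquad A_2\simeq A,\qquad B\simeq A^\be .
\]
For the coupling we consider a domain hypothesis and a form hypothesis:
\[
\text{(D)}\quad C^2\simeq A^{2\al},\qquad\qquad \text{(F)}\quad C\simeq A^\al .
\]
By the Heinz inequality, (D) implies (F). The basic example is the \emph{model system}
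\begin{equation}\label{model}
A_1=aA^\ga,\qquad A_2=A,\qquad B=kA^\be,\qquad C=bA^\al,\qquad a,b,k>0 .
\end{equation}
(The case $b<0$ reduces to this one on replacing $u$ by $-u$.) For the model system with $\al\le\frac{\ga+1}2$, $\be\le1$ and $\frac12\le\ga\le2$, stability was analyzed by Hao, Kuang, Liu and Yong \cite{HKLY}. In the same range, Deng, Kuang, Liu and Zhang \cite{DKLZ} found a region of analyticity and four regions of Gevrey regularity with sharp orders, and better orders when $a=\ga=1$. Han, Kuang, Liu and Zhang \cite{HKLZ} obtained decay rates and sharp Gevrey orders for the model system with higher order coupling, where zero belongs to the spectrum. The regularity proofs in \cite{DKLZ} move powers of $A$ through every operator in the system. Our goal is to decide what remains true when this is not allowed.

We briefly recall the origin of the question. For the directly damped equation $u_{tt}+Au+Bu_t=0$, Chen and Russell \cite{CR} conjectured analyticity under either of the hypotheses $B\simeq A^{1/2}$ and $B^2\simeq A$. The weaker, form hypothesis turned out to suffice: if $B\simeq A^\be$, then the semigroup is analytic for $\frac12\le\be\le1$ and of Gevrey class $\delta>\frac1{2\be}$ for $0<\be<\frac12$, exactly as for $B=A^\be$ \cite{CT1,CT2,Hu}. Russell \cite{Ru} asked for results of comparable generality for indirect damping. Sufficient conditions for regularity of general operator matrices and of abstract thermoelastic systems were given by Liu and Yong \cite{LY} and by Lasiecka and Triggiani \cite{LT}. Hao, Liu and Yong \cite{HLY} classified the hyperbolic--parabolic analogue of \eqref{model}, and proposed the passage to operators that are merely equivalent to powers. For two second order equations which are both damped, such operators were treated by Ammari, Shel and Tebou \cite{AST}.

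We answer the regularity part of Russell's question for \eqref{sys}. Under (D), the exponent of the model system is valid for every system and every $(\al,\be,\ga)$ (Theorem \ref{thm:D}). Under (F), the corresponding statement is false. Three new exponents appear, and in part of the analytic region of \cite{DKLZ} even differentiability can be lost. We determine the optimal exponent under (F) for all parameters (Theorems \ref{thm:F} and \ref{thm:opt}). Thus the two Chen--Russell hypotheses, which give the same regularity when imposed on a direct damping, give different regularity when imposed on a coupling. The gain from identical wave speeds needs only $A_1=A_2$ (Theorem \ref{thm:same}).

Our upper bounds start from the contradiction argument and the energy identities used in \cite{DKLZ,HLY}. We replace the multipliers of those papers by spectral projections of $A$ with cut-off points depending on the time frequency. For the lower bounds we construct quasimodes of finite dimensional systems, and convert them into eigenvalues by an inequality of Davies and Simon \cite{DS}.

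Section \ref{sec:pre} contains the main results. The resolvent estimates are proved in Sections \ref{sec:gen} and \ref{sec:same}, and their optimality in Section \ref{sec:eig}. Section \ref{sec:app} gives applications, and Section \ref{sec:con} a summary.

\section{Preliminaries and main results}\label{sec:pre}

For $t\in\mathbb R$ let $H_t$ be the completion of $\cD(A^{t/2})$ in the norm $|x|_t=\|A^{t/2}x\|$. Let $P_I$, $P_{\le s}$, $P_{>s}$ denote the spectral projections of $A$. The pairing of $H_{-t}$ with $H_t$ is $\ip fg=\lim_{s\to\infty}\ip{P_{\le s}f}{P_{\le s}g}$, so it does not depend on $t$. We write $\vee,\wedge$ for maximum and minimum, $X\lesssim Y$ for $X=O(Y)$, and $X\asymp Y$ for $X\lesssim Y\lesssim X$.

If $T\simeq A^t$, then $T$ extends to an isomorphism $H_t\to H_{-t}$. Under (D), duality and interpolation show that
\begin{equation}\label{iso}
C:H_t\to H_{t-2\al}\ \text{ is an isomorphism for } 0\le t\le2\al .
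\end{equation}
Put $\cV=H$ under (D), and $\cV=H_\al$ if only (F) is assumed. On $\cH=H_\ga\times H\times H_1\times H$, with
\[
\|U\|^2=\|A_1^{1/2}u\|^2+\|v\|^2+\|A_2^{1/2}y\|^2+\|w\|^2,\qquad U=(u,v,y,w),
\]
system \eqref{sys} takes the form $U'=\cA U$, where
\begin{gather*}
\cA U=(v,\,-A_1u+Cw,\,w,\,-A_2y-Cv-Bw),\\
\cD(\cA)=\{U\in\cH\mid v,w\in\cV,\ w\in H_\be,\ \cA U\in\cH\}.
\end{gather*}
By Lemma \ref{lem:wp} below, $\cA$ generates a contraction semigroup under the assumptions of each of Theorems \ref{thm:D}--\ref{thm:same}.

\begin{definition}
The semigroup $e^{t\cA}$ is of \emph{Gevrey class} $\delta>1$ if it is infinitely differentiable for $t>0$ and, for every $\theta>0$, the quantity $\theta^{-l}(l!)^{-\delta}\|\cA^le^{t\cA}\|$ is bounded in $l\ge0$, locally uniformly in $t>0$. For $m\le1$, we say that $(\mathrm R_m)$ holds if $i\la\in\rho(\cA)$ for all real $\la$ with $|\la|$ large and
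\[
\|(i\la-\cA)^{-1}\|=O(|\la|^{-m}),\qquad|\la|\to\infty .
\]
\end{definition}

The exponents belonging to the regions $R_2,\dots,R_5$ of \cite{DKLZ} are
\[
\mu_2=\frac{2(2\al-\be)}\ga,\quad
\mu_3=\frac{2\big(2\al+\be-(\ga\vee(2-\ga))\big)}\ga,\quad
\mu_4=\frac\be\al,\quad
\mu_5=2-\frac{2(1-\be)}{1+\ga-2\al},
\]
with $\mu_4=\infty$ if $\al=0$. Define
\begin{equation}\label{mu}
\mu=\begin{cases}\min\{1,\mu_2,\mu_3,\mu_4,\mu_5\},&2\al<\ga+1,\\
\min\{1,\mu_2,\mu_4\},&2\al\ge\ga+1.\end{cases}
\end{equation}

\begin{theorem}\label{thm:D}
Let $\al,\be\ge0$, $\ga>0$, and assume {\rm(D)}. Then $(\mathrm R_\mu)$ holds. In particular, $e^{t\cA}$ is analytic if $\mu=1$, and is of Gevrey class $\delta>1/\mu$ if $0<\mu<1$.

If moreover $2\al<\ga+1$ and $\be\le1$, then $e^{t\cA}$ is exponentially stable when $\mu\ge0$, and $\|e^{t\cA}\cA^{-1}\|=O(t^{-1/|\mu|})$ as $t\to\infty$ when $\mu<0$.
\end{theorem}

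For hypothesis (F), we partition the parameter space into
\begin{gather*}
E_1=\{\al<\ga,\ \al\le\be\},\qquad E_2=\{\be<\al<1\wedge\ga\},\qquad E_3=\{\al\ge1\vee\be\vee\ga\},\\
E_4=\{\be<\al,\ 1\le\al<\ga\},\qquad E_5=\{\ga\le\al<1\vee\be\}.
\end{gather*}
Put $\nu=0$ if $\mu\le0$. If $\mu>0$, which forces $0<\be<2\al$, put
\begin{equation}\label{nu}
\nu=\begin{cases}\min\{\mu,\nu_1,\nu_2\}&\text{in }E_1,\\
\min\{\mu,\nu_3\}&\text{in }E_2,\\
\mu&\text{in }E_3,\\
0&\text{in }E_4\cup E_5,\end{cases}
\end{equation}
where, with $x_+=x\vee0$,
\begin{gather*}
\nu_1=\frac{2\be(\ga-\al)}{(\al+\be)(\ga-\al)+\al(\be-\al)},\qquad
\nu_2=\frac{4\be(\ga-\al)}{(\al+\be)(\ga-\al)+\al(2-\al-\be)_+},\\
\nu_3=\frac{2(\al+\be-2\al^2)}{(1-\al)(2\al+\be)+\al(1-\be)} .
\end{gather*}

\begin{theorem}\label{thm:F}
Assume {\rm(F)} and $\nu>0$. Then $(\mathrm R_\nu)$ holds. In particular, $e^{t\cA}$ is analytic if $\nu=1$, and is of Gevrey class $\delta>1/\nu$ if $\nu<1$.
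\end{theorem}

For identical wave speeds, set $\tilde\mu=2\min\{\be,2\al-\be\}$.

\begin{theorem}\label{thm:same}
Assume {\rm(F)}, $\ga=1$, $A_1=A_2$ and $(\al,\be)\in[0,\frac12]^2$. If $\tilde\mu>0$, then $(\mathrm R_{\tilde\mu})$ holds, and $e^{t\cA}$ is of Gevrey class $\delta>1/\tilde\mu$.
\end{theorem}

None of these exponents can be improved.

\begin{theorem}\label{thm:opt}
Let $\al,\be\ge0$ and $\ga>0$.
\begin{itemize}
\item[\rm(i)] Let $A$ be unbounded and $(a,\ga)\ne(1,1)$. The semigroup of the model system is not of Gevrey class $1/\mu$ if $0<\mu<1$, and is not differentiable if $\mu\le0$.
\item[\rm(ii)] There is a system satisfying {\rm(F)}, with $A^{-1}$ compact, whose semigroup is not of Gevrey class $1/\nu$ if $0<\nu<1$, and is not differentiable if $\nu\le0$.
\item[\rm(iii)] Let $\ga=1$, and replace $\mu$ and $\nu$ by $\tilde\mu$ when $(\al,\be)\in[0,\frac12]^2$. Then {\rm(i)} holds for $a=1$, and {\rm(ii)} holds with $A_1=A_2$.
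\end{itemize}
\end{theorem}

The systems in (ii) are orthogonal sums of finite dimensional systems. In $E_4\cup E_5$, where we do not claim that (F) implies well-posedness, their semigroup is understood as the orthogonal sum of the finite dimensional contraction semigroups.

\begin{remark}
In $E_1$, the condition $\nu_1\ge1$ means $(\be-\al)(\ga-2\al)\ge0$, while $\mu_2\ge1$ means $2\al-\ga\ge2(\be-\al)$. It follows that (F) guarantees analyticity precisely when
\[
\al=\be\quad\text{and either}\quad1\le\ga\le2\al\quad\text{or}\quad\ga<1\le\al .
\]
So the three dimensional analytic region of the model system collapses to part of a plane. For instance, $\mu=1$ at both $(\al,\be,\ga)=(\frac45,1,1)$ and $(\frac7{10},1,\frac12)$, whereas $\nu=\frac{10}{13}$ at the first point and $\nu=0$ at the second.
\end{remark}

\begin{remark}
On the face $2\al=\ga+1$, $0<\be<1$, we have $\mu=1\wedge\frac\be\al>0$. This face is counted as non-differentiable in \cite[Section 7]{DKLZ}. However, the weakly damped eigenvalues in \cite[Table 1]{DKLZ} stay bounded there, so they do not obstruct regularity.
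\end{remark}

We close the section with four lemmas. The first collects the frequency domain criteria; see \cite[Lemma 2.1]{HLY} and \cite{BT,Pr,Ta}.

\begin{lemma}\label{lem:crit}
Let $\cA$ generate a contraction semigroup on a Hilbert space and satisfy $(\mathrm R_m)$. The semigroup is analytic if $m=1$, and of Gevrey class $\delta>1/m$ if $0<m\le1$. If also $i\mathbb R\subset\rho(\cA)$, then it is exponentially stable for $m\ge0$, and $\|e^{t\cA}\cA^{-1}\|=O(t^{-1/|m|})$ for $m<0$.
\end{lemma}

\begin{lemma}\label{lem:wp}
Assume {\rm(D)}, or assume {\rm(F)} and $(\al,\be,\ga)\in E_1\cup E_2\cup E_3$. Then $\cA$ generates a contraction semigroup, and for $U\in\cD(\cA)$,
\begin{equation}\label{diss}
\ip{Cw}v=\ip w{Cv},\qquad\Re\ip{\cA U}U=-\|B^{1/2}w\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\kappa=1\vee\be$. For $U\in\cD(\cA)$ we have $v\in H_\ga$, $Cw\in H_{-\ga}$, $w\in H_\kappa$ and $Cv\in H_{-\kappa}$. The first identity is clear if $v,w\in H_\al$. Under (D), it holds because $v\in H_t$ and $w\in H_{2\al-t}$ for $t=\ga\wedge2\al$, by \eqref{iso}. The second identity follows from the first.

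By the Lumer--Phillips theorem, it remains to show that $1-\cA$ is onto. Eliminating $u$ and $y$, we must solve
\[
(1+A_1)v-Cw=F_1\in H_{-\ga},\qquad(1+A_2+B)w+Cv=F_2\in H_{-1}.
\]
Let $\cW=\{w\in H_\kappa\cap\cV\mid Cw\in H_{-\ga}\}$, with squared norm $|w|_\kappa^2+|Cw|^2_{-\ga}$. This is a Hilbert space: it equals $H_{\kappa\vee(2\al-\ga)}$ under (D), $H_\kappa$ in $E_1\cup E_2$, and $C^{-1}H_{-\ga}$ in $E_3$. The Lax--Milgram lemma gives $w\in\cW$ such that, with $v=(1+A_1)^{-1}(Cw+F_1)\in H_\ga$ and $G=F_2-(1+A_2+B)w\in H_{-\kappa}$,
\[
\ip v{C\psi}=\ip G\psi\qquad\text{for all }\psi\in\cW .
\]
In the first two cases $v\in\cV$ and $\cW\supset\bigcap_tH_t$, so $Cv=G$. In $E_3$ we have $G\in H_{-\al}$ and $\ip G\psi=\ip{C^{-1}G}{C\psi}$. As $C\psi$ ranges over $H_{-\ga}$, we get $v=C^{-1}G\in H_\al$.
\end{proof}

\begin{lemma}\label{lem:exp}
Let $\al_0=(1\vee\ga)/2$.
\begin{itemize}
\item[\rm(a)] $\mu\le2\be$.
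\item[\rm(b)] If $\al<\ga$, then $\mu\le\mu_2\wedge\mu_3$.
\item[\rm(c)] If $\al\le\al_0$, then $\mu=\min\{1,\mu_2,\mu_3\}$. If $\al\ge\al_0$, then $\mu_3$ may be omitted from \eqref{mu}.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We may assume $\be<\frac12$. If $\al\ge\frac12$, then $\mu_4\le2\be$. Otherwise $\mu\le\mu_3\le2(\be-|1-\ga|)/\ga\le2\be$.

(b) Only the case $2\al\ge\ga+1$ needs proof. Then $\ga>1$ and $\mu_3\ge2\be/\ga\ge\mu_4$.

(c) At $\al=\al_0$ we have $\mu_3=\mu_4\le\mu_5$ if $\ga\ge1$, and $\mu_3=\mu_5$, $\mu_4=2\be\ge1\wedge\mu_3$ if $\ga\le1$. So $1\wedge\mu_3=\min\{1,\mu_4,\mu_5\}$ there. On $0\le\al<\frac{\ga+1}2$, the left side is nondecreasing in $\al$ and the right side is nonincreasing.
\end{proof}

The last lemma is our substitute for commutativity. It allows us to estimate $x$ on one part of the spectrum of $A$, and $Tx$ on the rest.

\begin{lemma}\label{lem:split}
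If $T\simeq A^t$, then uniformly in $x\in H_t$ and in the Borel set $I$,
\[
|x|_t\lesssim|P_Ix|_t+|P_{I^c}Tx|_{-t}.
\]
\end{lemma}
\begin{proof}
We have $|x|_t^2\lesssim\ip{Tx}x=\ip{Tx}{P_Ix}+\ip{P_{I^c}Tx}x$ and $|Tx|_{-t}\lesssim|x|_t$.
\end{proof}

\section{General wave speeds}\label{sec:gen}

In this section we prove Theorems \ref{thm:D} and \ref{thm:F}. Multiplying $A$ by a constant, we assume $A\ge1$ here and in Section \ref{sec:same}. We use the interpolation inequality and the bound $|P_Ix|_\theta\le\sup_{s\in I}s^{(\theta-t)/2}|x|_t$ without comment.

\subsection{Basic estimates}

Suppose that Lemma \ref{lem:wp} applies and that $(\mathrm R_m)$ fails for some $m\le1$. Spectral points on $i\mathbb R$ lie on the boundary of the spectrum, and hence are approximate eigenvalues. So there are real $\la_j$ with $|\la_j|\to\infty$ and $U_j\in\cD(\cA)$ with $\|U_j\|=1$ such that
\[
r_j:=\|(i\la_j-\cA)U_j\|^{1/2}=o(|\la_j|^{m/2}).
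\]
We drop the index and take $\la>0$; for the other sign, replace $i$ by $-i$. Then $r^2=o(\la)$ and
\begin{subequations}
\begin{align}
i\la u-v&=f_1,\label{e1}\\
i\la v+A_1u-Cw&=f_2,\label{e2}\\
i\la y-w&=f_3,\label{e3}\\
i\la w+A_2y+Cv+Bw&=f_4,\label{e4}
\end{align}
\end{subequations}
with $|f_1|_\ga+\|f_2\|+|f_3|_1+\|f_4\|\lesssim r^2$. By \eqref{diss}, \eqref{e1} and \eqref{e3},
\begin{equation}\label{apriori}
|w|_\be\lesssim r,\qquad|v|_\ga+|w|_1\lesssim\la .
\end{equation}
Below, $K\ge1$ is an auxiliary parameter. Constants implied by $\lesssim$ do not depend on $K$. The symbol $o(\cdot)$ refers to $j\to\infty$ with $K$ fixed, and we let $K\to\infty$ afterwards.

\begin{lemma}\label{lem:virial}
Neither of the following can occur:
\[
\text{\rm(I)}\ \ \|v\|+|y|_1\to0;\qquad\quad\text{\rm(II)}\ \ \|v\|+\|w\|\to0\ \text{ and }\ \ip{Cw}v=o(\la).
\]
\end{lemma}
\begin{proof}
Pair \eqref{e2} with $v$ and \eqref{e4} with $w$, and use \eqref{e1}, \eqref{e3} and \eqref{diss}. We find that both
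\[
\|v\|^2-\|A_1^{1/2}u\|^2\qquad\text{and}\qquad\|w\|^2-\|A_2^{1/2}y\|^2
\]
equal $(i\la)^{-1}\ip{Cw}v+O(r^2/\la)$. Hence either (I) or (II) would give $\|U\|\to0$.
\end{proof}

For $s>0$ define
\[
\zeta_0(s)=\la s^{-\be/2}+s^{\be/2},\qquad\zeta(s)=\zeta_0(s)+\la^{-1}s^{1-\be/2},\qquad s_0=\la^{2/\ga}.
\]
We have $\zeta_0(s)\ge\la^{1/2}$ and $\zeta(s)\ge(s/\la)^{1/2}$. Both functions change by a bounded factor when $s$ is multiplied by a fixed constant. Since $\zeta(s_0)^2\asymp s_0^{\ga-\be}+s_0^\be+s_0^{2-\be-\ga}$,
\begin{equation}\label{ats0}
\la^{m}\zeta(s_0)^2\lesssim s_0^{2\al}\qquad\text{if }m\le\mu_2\wedge\mu_3 .
\end{equation}

\begin{lemma}\label{lem:basic}
For $\theta\ge0$, intervals $I\subset(0,\infty)$ and $t>0$,
\begin{align}
|P_ICv|_{-\theta}&\lesssim\sup_{s\in I}s^{-\theta/2}\big(r\zeta_0(s)+s^{1/2}|y|_1\big),\label{Cv}\\
|y|_1&\lesssim rt^{-1/2}\zeta(t)+|P_{>t}Cv|_{-1}.\label{Y}
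\end{align}
If $\be\ge1$, then $|y|_1\to0$.
\end{lemma}
\begin{proof}
Since $|Bw|_{-\be}\lesssim r$ and $r^2\lesssim r\zeta_0(s)$, equation \eqref{e4} gives
\begin{equation}\label{sum}
|P_I(Cv+A_2y)|_{-\theta}\lesssim r\sup_{s\in I}s^{-\theta/2}\zeta_0(s).
\end{equation}
This implies \eqref{Cv}. If $\be\ge1$, then \eqref{e3} gives $|y|_1\lesssim(r+r^2)/\la\lesssim r\la^{-1/2}$, which tends to zero and is at most $rt^{-1/2}\zeta(t)$. If $\be<1$, then \eqref{e3} gives
\[
|P_{\le t}y|_1\lesssim\la^{-1}(rt^{(1-\be)/2}+r^2)\lesssim rt^{-1/2}\zeta(t).
\]
Now apply Lemma \ref{lem:split} to $A_2$, and use \eqref{sum} with $\theta=1$ and $I=(t,\infty)$.
\end{proof}

\begin{lemma}\label{lem:yw}
Let $m\le2\be$.
\begin{itemize}
\item[\rm(i)] If $\be<1$ and $\tau=\la^{(2-m)/(1-\be)}$, then $|y|_1\lesssim|P_{>K\tau}Cv|_{-1}+o(1)$.
\item[\rm(ii)] If $m\le0$, or if $m>0$ and $\|P_{\le\la^{m/\be}}Cv\|=o(\la)$, then $\|w\|\to0$.
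\end{itemize}
\end{lemma}
\begin{proof}
(i) As $\tau\ge\la^2$, we have $\la^{m/2}\tau^{-1/2}\zeta(\tau)=\la^2/\tau+\la^{m-1}+1\le3$. Use \eqref{Y} with $t=K\tau$.

(ii) For $m\le0$ use \eqref{apriori}. For $m>0$ put $t=\la^{m/\be}/K\le\la^2/K$. Then $\|P_{>t}w\|\lesssim rt^{-\be/2}=o(1)$, and by \eqref{e4},
\[
\la\|P_{\le t}w\|\lesssim t^{1/2}+rt^{\be/2}+r^2+\|P_{\le t}Cv\|\lesssim K^{-1/2}\la+o(\la).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:N}
Assume {\rm(F)} and $\al<\ga$. Let $\si\to\infty$ with $\si\le s_0$, and define $S\ge s_0$ by $\si^\al S^{\ga-\al}=\la^2$. Suppose that
\begin{equation}\label{key}
\la^ms^{-\al}\zeta(s)^2\lesssim\si^\al\qquad\text{for }\si\le s\le S .
\end{equation}
Then, for all large $K$,
\begin{equation}\label{N}
|v|_\al\lesssim|P_{\le\si/K}v|_\al+\big(K^{(\al-\ga)/2}+o(1)\big)\si^{\al/2}.
\end{equation}
In particular, $|v|_\al=o(\si^{\al/2})$ if $\al>0$.
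\end{lemma}
\begin{proof}
Let $I=(\si/K,KS]$. By \eqref{apriori}, $|P_{>KS}v|_\al\lesssim\la(KS)^{(\al-\ga)/2}=K^{(\al-\ga)/2}\si^{\al/2}$. Lemma \ref{lem:split} for $C$, together with \eqref{Cv} and \eqref{key}, therefore gives \eqref{N} with the extra term $|y|_1\sup_Is^{(1-\al)/2}$ on the right. If $\al\ge1$, this term is $O(1)=o(\si^{\al/2})$. If $\al<1$, use \eqref{Y} with $t=K^2S$, \eqref{key} at $s=S$, and $|P_{>t}Cv|_{-1}\lesssim t^{(\al-1)/2}|v|_\al$. This yields
\[
(KS)^{(1-\al)/2}|y|_1\lesssim o(\si^{\al/2})+K^{(\al-1)/2}|v|_\al ,
\]
and the last term is absorbed for large $K$. The final assertion follows from $|P_{\le\si/K}v|_\al\le(\si/K)^{\al/2}$.
\end{proof}

\subsection{The domain hypothesis}

In view of Lemma \ref{lem:crit}, Theorem \ref{thm:D} follows from the next three propositions. In the first two we argue by contradiction, with $m=\mu\le2\be$.

\begin{proposition}
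If {\rm(D)} holds and $2\al<\ga$, then $(\mathrm R_\mu)$ holds.
\end{proposition}
\begin{proof}
By interpolation, $\|Cv\|\lesssim|v|_{2\al}\lesssim\la^{2\al/\ga}=o(\la)$. Hence $\ip{Cw}v=o(\la)$, and $\|w\|\to0$ by Lemma \ref{lem:yw}(ii). By \eqref{iso}, $\|P_{\le s_0}Cw\|\lesssim s_0^\al=o(\la)$. So \eqref{e2} gives
\begin{equation}\label{low}
\|P_{\le s_0/K}v\|\lesssim K^{-\ga/2}+o(1).
\end{equation}
By \eqref{ats0}, Lemma \ref{lem:N} applies with $\si=S=s_0$. Inserting \eqref{low} in \eqref{N}, we get $|v|_\al=o(s_0^{\al/2})$, also when $\al=0$. Thus $\|P_{>s_0/K}v\|=o(1)$, and $\|v\|\to0$ by \eqref{low}. This is (II), a contradiction.
\end{proof}

\begin{proposition}
If {\rm(D)} holds and $2\al\ge\ga$, then $(\mathrm R_\mu)$ holds.
\end{proposition}
\begin{proof}
By \eqref{iso}, $|Cv|_{\ga-2\al}\lesssim\la$, and $J=A^\al C^{-1}$ is bounded on $H_{-t}$ for $0\le t\le2\al$. Applying $J$ to \eqref{e2} gives
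\begin{equation}\label{J}
i\la Jv+JA_1u-A^\al w=Jf_2,\qquad|JA_1u|_{-\ga}\lesssim1 .
\end{equation}

\emph{Step 1. We show that $(1\vee s_0^{1/2-\al})|y|_1\to0$.} Put $\eta=\frac{1+\ga}2-\al$. If $\eta>0$, then $|P_{>t}Cv|_{-1}\lesssim\la t^{-\eta}$.

If $\al\le\frac12$, then \eqref{Y} with $t=Ks_0$ and \eqref{ats0} give $|y|_1\lesssim(o(1)+K^{-\eta})s_0^{\al-1/2}$.

If $\frac12<\al<\frac{1+\ga}2$, we may assume $\be<1$ by Lemma \ref{lem:basic}. The inequality $\mu\le\mu_5$ says that $\tau^\eta\ge\la$. So Lemma \ref{lem:yw}(i) gives $|y|_1\lesssim K^{-\eta}+o(1)$.

If $2\al\ge1+\ga$, then by \eqref{J},
\[
|w|_1\le|P_{\le\la}w|_1+|P_{>\la}A^\al w|_{-\ga}\lesssim\la^{1/2}+\la^{1-\ga/2}+1+r^2=o(\la),
\]
and $|y|_1\to0$ by \eqref{e3}.

\emph{Step 2. We find $\si\to\infty$, $\si\le s_0$, such that}
\begin{equation}\label{choice}
\|P_{\le\si}A^\al w\|=o(\la),\qquad\la^{\mu/2}s^{-\al}\zeta_0(s)\lesssim1\quad\text{for }\si\le s\le s_0 .
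\end{equation}
If $\mu\le0$, take $\si=\la^{1/\al}$. The first condition holds because $\|w\|\to0$. The second holds because $\la s^{-\al-\be/2}\le1$ and $s^{\be/2-\al}\le1\vee\la^{-\mu_2/2}$ on $[\si,s_0]$.

If $\mu>0$, then $2\al>\be$, and we take $\si=\la^{1/\al}\vee\la^{\mu/(2\al-\be)}$. Then $\si\le s_0$, since $\mu\le\mu_2$. From $\mu\le1\wedge\mu_4$ we get
\[
\la^\mu\le\si^{2\al-\be}\le\la^{2-\mu},\qquad\si^{2\al+\be}\ge\la^{2+\mu}.
\]
As $\|P_{\le\si}A^\al w\|\lesssim r\si^{\al-\be/2}$, these inequalities imply \eqref{choice}.

\emph{Step 3.} The identity $\|v\|^2=\ip{Jv}{A^{-\al}Cv}$, in which both factors have norm $\lesssim\|v\|$, gives
\[
\|v\|\lesssim\|P_{\le\si/K}Jv\|+|P_{(\si/K,Ks_0]}Cv|_{-2\al}+|P_{>Ks_0}Cv|_{-2\al}.
\]
The first term is $\lesssim K^{-\ga/2}+o(1)$ by \eqref{J} and \eqref{choice}. The second is $o(1)$ by \eqref{Cv}, \eqref{choice} and Step 1. The third is $\lesssim\la(Ks_0)^{-\ga/2}=K^{-\ga/2}$. Thus (I) holds, a contradiction.
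\end{proof}

\begin{proposition}
If {\rm(D)} holds, $2\al<\ga+1$ and $\be\le1$, then $i\mathbb R\subset\rho(\cA)$.
\end{proposition}
\begin{proof}
By \eqref{iso}, $C$ maps $H_1$ boundedly into $H_{-\ga}$, and $H_\ga$ boundedly into $H_{-1+\ep}$ for some $\ep>0$. Also $BH_1\subset H_{-1}$. Hence \eqref{e1}--\eqref{e4} are uniquely solvable for $\la=0$, and $0\in\rho(\cA)$.

Suppose $i\la\in\spec\cA$ for a fixed real $\la\ne0$. Then \eqref{e1}--\eqref{e4} hold along a sequence with $\|U\|=1$ and $r\to0$. Consequently $|w|_\be$, $\|y\|$ and $|A_2y+Cv|_{-1}$ tend to zero, and $|v|_\ga$ is bounded. By Lemma \ref{lem:split},
\[
|y|_1\lesssim K^{1/2}\|y\|+|P_{>K}Cv|_{-1}+o(1)\lesssim K^{-\ep/2}+o(1).
\]
So $|y|_1\to0$, and $\|P_{\le K}Cv\|\to0$ for each $K$. If $\al<\ga$, Lemma \ref{lem:split} gives $|v|_\al\lesssim K^{(\al-\ga)/2}+o(1)$. If $\al\ge\ga$, then \eqref{iso} gives $\|v\|\lesssim|Cv|_{-2\al}\lesssim K^{-\ga/2}+o(1)$. Thus (I) holds. This is impossible, since the proof of Lemma \ref{lem:virial} uses only $r^2/\la\to0$.
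\end{proof}

\subsection{The form hypothesis}

We now assume only (F), and take $\al>0$. For $\si\le s_0$ we have the implication
\begin{equation}\label{imp}
|v|_\al=o(\si^{\al/2}),\quad|w|_\al\lesssim\la\si^{-\al/2}\quad\Longrightarrow\quad\|v\|\to0,\quad\ip{Cw}v=o(\la).
\end{equation}
Indeed, $|\ip{Cw}v|\lesssim|w|_\al|v|_\al$ and $\|P_{>\si/K}v\|=o(1)$, while \eqref{e2} gives $\|P_{\le\si/K}v\|\lesssim K^{-\ga/2}+K^{-\al/2}+o(1)$.

\begin{proposition}\label{prop:E3}
If $(\al,\be,\ga)\in E_3$ and $\nu>0$, then $(\mathrm R_\nu)$ holds.
\end{proposition}
\begin{proof}
Here $m=\nu\le\be/\al$. Let $\si=\la^{1/\al}\le s_0$. By Lemma \ref{lem:split} and \eqref{e2},
\[
|w|_\al\lesssim|P_{\le\si}w|_\al+|P_{>\si}Cw|_{-\al}\lesssim\la^{1/2}.
\]
As $\al\ge1$, \eqref{e3} gives $|y|_1\to0$. With $t=\si/K$, Lemma \ref{lem:split} and \eqref{Cv} give
\[
|v|_\al\lesssim t^{\al/2}+r\la t^{-(\al+\be)/2}+r+1\lesssim(K^{-\al/2}+o(1))\la^{1/2}.
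\]
By \eqref{imp}, (I) holds, a contradiction.
\end{proof}

In the other two regions we use the exponent
\begin{equation}\label{n}
n=n(m)=\begin{cases}2-m\al/\be&\text{in }E_1,\\ (2-m)(1-\al)/(1-\be)&\text{in }E_2.\end{cases}
\end{equation}

\begin{lemma}\label{lem:close}
Let $(\al,\be,\ga)\in E_1\cup E_2$, $0<m\le1\wedge2\be$, and $\si=s_0\wedge\la^{n/\al}$. Then $|w|_\al=o(\la^{1-n/2})$, and $|v|_\al=o(\si^{\al/2})$ is impossible.
\end{lemma}
\begin{proof}
The first assertion follows from \eqref{apriori} by interpolating between $H$ and $H_\be$ in $E_1$, and between $H_\be$ and $H_1$ in $E_2$. Suppose that $|v|_\al=o(\si^{\al/2})$. Since $\si^\al\le\la^n$, the conclusion of \eqref{imp} holds. In $E_1$,
\[
\|P_{\le\la^{m/\be}}Cv\|\lesssim\la^{1-n/2}|v|_\al=o(\la),
\]
so Lemma \ref{lem:yw}(ii) gives (II). In $E_2$ we have $\tau^{1-\al}=\la^n$, so $|P_{>\tau}Cv|_{-1}\lesssim\la^{-n/2}|v|_\al\to0$, and Lemma \ref{lem:yw}(i) gives (I).
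\end{proof}

\begin{proposition}\label{prop:E12}
If $(\al,\be,\ga)\in E_1\cup E_2$ and $\nu>0$, then $(\mathrm R_\nu)$ holds.
\end{proposition}
\begin{proof}
Let $m=\nu$. By Lemmas \ref{lem:N} and \ref{lem:close}, it suffices to verify \eqref{key} for $\si=s_0\wedge\la^{n/\al}$. If $\si=s_0$, this follows from \eqref{ats0} and Lemma \ref{lem:exp}(b). Otherwise
\begin{equation}\label{sS}
\si=\la^{n/\al},\qquad S=\la^{(2-n)/(\ga-\al)},
\end{equation}
and \eqref{key} is implied by the three inequalities
\begin{equation}\label{abc}
\text{(a)}\ \ \la^{m+2}\si^{-\al-\be}\le\la^n,\qquad
\text{(b)}\ \ \la^mS^{(\be-\al)_+}\le\la^n,\qquad
\text{(c)}\ \ \la^{m-2}S^{(2-\al-\be)_+}\le\la^n .
\end{equation}
Note that (a) means $m+2\le n(2+\be/\al)$.

In $E_1$ we have $n\ge1$ and $\be\ge\al$, so (a) holds. Substituting $S=\la^{m\al/(\be(\ga-\al))}$ shows that (b) is equivalent to $m\le\nu_1$, and (c) to $m\le\nu_2$.

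In $E_2$, (a) is equivalent to $m\le\nu_3$. It implies $n\ge(m+2)/3\ge m$, which is (b). Finally, $\tau^{1-\al}=\la^n$ and $\tau^{1-\be}=\la^{2-m}$, so
\begin{equation}\label{Stau}
\text{(c)}\iff S\le\tau\iff\la^2\le\tau^{1+\ga-2\al}\iff m\le\mu_5 ,
\end{equation}
and the last inequality holds since $m\le\mu$.
\end{proof}

Propositions \ref{prop:E3} and \ref{prop:E12} prove Theorem \ref{thm:F}.

\section{Identical wave speeds}\label{sec:same}

We prove Theorem \ref{thm:same}, keeping the notation of Section \ref{sec:gen}. Suppose that $(\mathrm R_m)$ fails for $m=\tilde\mu>0$. The parameters lie in $E_1\cup E_2$, and
\[
m\le2\be\le1,\qquad\tfrac m2+\be\le2\al,\qquad m\le2\al .
\]
By \eqref{n}, $n\ge2-2\al\ge2\al$. So Lemma \ref{lem:close} applies with $\si=s_0=\la^2$, and gives $|w|_\al=o(\la^\al)$.

Pair \eqref{e4} with $v$ and \eqref{e2} with $w$. Using \eqref{e1} and \eqref{e3}, we get
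\begin{align*}
i\la\ip wv-i\la\ip{A_2y}u+\ip{Cv}v+\ip{Bw}v&=O(r^2),\\
i\la\ip vw-i\la\ip{A_1u}y-\ip{Cw}w&=O(r^2).
\end{align*}
Since $A_1=A_2$, the four terms containing $\la$ have a purely imaginary sum. Adding the equations, taking real parts, and using $|v|_\be\lesssim\la^\be$, we obtain
\[
|v|_\al^2\lesssim|w|_\al^2+r\la^\be+r^2=o(\la^{2\al})=o(\si^\al).
\]
This contradicts Lemma \ref{lem:close}.\qed

\section{Location of eigenvalues}\label{sec:eig}

In this section we prove Theorem \ref{thm:opt}. We say that $(\mathrm S_m)$ holds if there are $\la_j\to\infty$ and approximate eigenvalues $z_j$ of $\cA$ with $|z_j-i\la_j|\lesssim\la_j^m$.

\subsection{From quasimodes to eigenvalues}

\begin{lemma}\label{lem:S}
Assume $(\mathrm S_m)$. If $m\le0$, then $e^{t\cA}$ is not differentiable. If $0<m<1$, then it is not of Gevrey class $1/m$.
\end{lemma}
\begin{proof}
If the semigroup is differentiable, then all the operators $\cA^le^{\cA}$ are bounded. Testing on approximate eigenvectors gives
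\[
\|\cA^le^{\cA}\|\ge|z_j|^le^{\Re z_j}\ge|z_j|^le^{-c_0|z_j|^m}
\]
for large $j$ and a constant $c_0$. For $m\le0$ and $l=1$ this is absurd. For $0<m<1$ and $l=\lfloor|z_j|^m\rfloor$, the right side is at least $(l!)^{1/m}e^{-c_0(l+1)}$. So the Gevrey bound fails for $\theta<e^{-c_0}$.
\end{proof}

Davies and Simon \cite[Theorem 6.3]{DS} proved that if $M$ is an $N\times N$ matrix, and $z\notin\spec M$ is not an interior point of the numerical range of $M$, then $\|(z-M)^{-1}\|\le\cot(\frac\pi{4N})/\dist(z,\spec M)$. Hence, if $\dim H\le3$, $\la\in\mathbb R$ and $i\la\in\rho(\cA)$, we have, with an absolute constant,
\begin{equation}\label{DS}
\dist(i\la,\spec\cA)\lesssim\|(i\la-\cA)^{-1}\|^{-1}.
\end{equation}

\begin{lemma}\label{lem:quasi}
Let $\dim H\le3$ and $\la>0$. Suppose that $v,w,g\in H$, $(v,w)\ne0$, and
\begin{equation}\label{quasi}
(\la-\la^{-1}A_1)v=Cw,\qquad(\la-\la^{-1}A_2)w+B^{1/2}g=Cv .
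\end{equation}
Then, with an absolute constant,
\[
\dist(i\la,\spec\cA)\lesssim\frac{\|B^{1/2}w\|^2+\|g\|^2}{\|v\|^2+\|w\|^2+\la^{-2}\|A_2^{1/2}w\|^2}.
\]
\end{lemma}
\begin{proof}
We may assume that $R=(i\la-\cA)^{-1}$ exists. Define $D:H\to\cH$ by $Dh=(0,0,0,B^{1/2}h)$. Then $\cA+\cA^*=-2DD^*$, so $R+R^*=2RDD^*R^*$. This gives the standard bound $\|RD\|^2\le\|R\|$ (cf.\ \cite{CPSST}). By \eqref{quasi}, $U=(v/(i\la),v,w/\la,iw)$ satisfies $(i\la-\cA)U=D(g+iB^{1/2}w)$. Hence $\|U\|^2\le\|R\|\,\|g+iB^{1/2}w\|^2$, and we apply \eqref{DS}.
\end{proof}

\subsection{The model system}\label{sec:model}

\begin{proof}[Proof of Theorem \ref{thm:opt}{\rm(i)}]
Let $s\to\infty$ in $\spec A$, and put $p=(as^\ga)^{1/2}$, $q=s^{1/2}$, $c=bs^\al$, $d=ks^\be$. By the spectral theorem, the eigenvalues of the scalar system $(A_1,A_2,B,C)=(p^2,q^2,d,c)$ are approximate eigenvalues of $\cA$. Let $\Delta(\la)$ be the distance from $i\la$ to these eigenvalues.

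Lemma \ref{lem:quasi} with $\la=p$, $v=1$, $w=0$, $g=cd^{-1/2}$ gives $\Delta(p)\lesssim c^2/d\asymp p^{\mu_2}$. So $(\mathrm S_{\mu_2})$ always holds.

For $g=0$, \eqref{quasi} has a nonzero solution at each of the positive roots $\omega_-<\omega_+$ of $(\omega^2-p^2)(\omega^2-q^2)=c^2\omega^2$. They satisfy $\omega_+\omega_-=pq$ and $(\omega_+\pm\omega_-)^2=(p\pm q)^2+c^2$. Since $(\omega^2-q^2)w=c\omega v$, Lemma \ref{lem:quasi} gives
\begin{equation}\label{Delta}
\Delta(\omega)\lesssim d\,\min\Big\{1,\ \frac{\omega^2}{q^2},\ \frac{c^2\omega^2}{(\omega^2-q^2)^2}\Big\},\qquad\omega=\omega_\pm .
\end{equation}

If $\al\ge\al_0$, then $\omega_+\asymp s^\al$ and $\omega_-\asymp s^{(1+\ga)/2-\al}$. Thus $\Delta(\omega_+)\lesssim s^\be$ and $\Delta(\omega_-)\lesssim s^{\be+\ga-2\al}$. This gives $(\mathrm S_{\mu_4})$, and also $(\mathrm S_{\mu_5})$ when $2\al<\ga+1$.

If $\al<\al_0$, then $c=o(p+q)$, so one root satisfies $\omega/p\to1$. As $(a,\ga)\ne(1,1)$, we have $|\omega^2-q^2|\asymp s^{1\vee\ga}$. So $\Delta(\omega)\lesssim s^{2\al+\be+\ga-2(1\vee\ga)}\asymp\omega^{\mu_3}$, which gives $(\mathrm S_{\mu_3})$.

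By Lemma \ref{lem:exp}(c), $(\mathrm S_\mu)$ holds whenever $\mu<1$. Now apply Lemma \ref{lem:S}.
\end{proof}

\subsection{Couplings satisfying only the form hypothesis}

The loss of regularity under (F) comes from couplings which link widely separated parts of the spectrum of $A$. We choose the quasimode first, and then define $C$ so that \eqref{quasi} holds. Below, $\la\to\infty$, and $X\ll Y$ means $X=o(Y)$.

\begin{lemma}\label{lem:block}
Let $0<\al<\ga$ and $0<n<2\al/\ga$, and define $\si\ll S$ by \eqref{sS}. Put $\ell(s)=\la^{-n}s^{-\al}(\la^2-s)$. Let $(s_1,s_2)$ be $(\si,S)$ or $(S,\si)$. Let $s_3>0$ and $\ep\in\mathbb R$ depend on $\la$, with
\[
\ep\to0,\qquad|\ell(s_3)|\le\tfrac12,\qquad\text{and either }s_3\ll\si\text{ or }s_3\gg S .
\]
On $\mathbb C^3$ take $A=\diag(s_1,s_2,s_3)$, $A_1=A^\ga$, $A_2=A$, $B=A^\be$. Then for large $\la$ there is $C\simeq A^\al$, with constants independent of $\la$, such that
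\begin{equation}\label{cost}
\dist(i\la,\spec\cA)\lesssim\la^{2-n}s_3^{\be-\al}+\ep^2\la^{2-n}s_1^{\be-\al}+(1-\ep\ell(s_1))^2\la^ns_1^{\al-\be}.
\end{equation}
\end{lemma}
\begin{proof}
Put $h(s)=(\si/s)^\al-(s/S)^{\ga-\al}$. Then $h(\si)\to1$, $h(S)\to-1$ and $|h(s_3)|\to\infty$. The substitution
\[
C=A^{\al/2}TA^{\al/2},\quad v=\la^{n/2}A^{-\al/2}\hat v,\quad w=\la^{1-n/2}A^{-\al/2}\hat w,\quad g=\la^{n/2}A^{(\al-\be)/2}\hat g
\]
turns \eqref{quasi} into $T\hat w=h(A)\hat v$ and $T\hat v=\ell(A)\hat w+\hat g$. We choose
\[
\hat v=(1,x,1/h(s_3)),\qquad\hat w=(\ep,0,1),\qquad\hat g=(1-\ep\ell(s_1),0,0).
\]
The requirements on $T$ become
\[
T\hat v=\phi:=(1,0,\ell(s_3)),\qquad T\hat w=\psi:=(h(s_1),xh(s_2),1).
\]
Define $x>0$ by the symmetry condition $\ip\phi{\hat w}=\ip{\hat v}\psi$, that is,
\[
\ep+\ell(s_3)=h(s_1)+x^2h(s_2)+1/h(s_3).
\]
This gives $x^2=1\pm\ell(s_3)+o(1)\in[\frac13,2]$.

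Let $X$ and $Z$ be the $3\times2$ matrices with columns $\hat v,\hat w$ and $\phi,\psi$, respectively. They are uniformly bounded. The matrix $G=Z^*X$ is real and symmetric, with diagonal entries $1+o(1)$ and off-diagonal entry $\ell(s_3)+o(1)$. So $\frac14\le G\le2$. Let $\Pi$ be the orthogonal projection onto $(\operatorname{ran}X)^\perp$, and put
\[
T=ZG^{-1}Z^*+\Pi .
\]
Then $T$ is self-adjoint and uniformly bounded, and $TX=Z$. Any $f\in\mathbb C^3$ can be written as $f=X\xi+\Pi f$, and then $G\xi=Z^*f-Z^*\Pi f$. Hence $\|f\|^2\lesssim\|Z^*f\|^2+\|\Pi f\|^2\lesssim\ip{Tf}f$. Therefore $C\simeq A^\al$ uniformly.

The component of $v$ belonging to the eigenvalue $\si$ is $1$ or $x$, so $\|v\|\gtrsim1$. The right side of \eqref{cost} equals $\|B^{1/2}w\|^2+\|g\|^2$. Now apply Lemma \ref{lem:quasi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}{\rm(ii)}]
If $\mu\le0$ or $\nu=\mu$, use the model system with $a=2$ and $A^{-1}$ compact. So let $\mu>0$ and $\nu<\mu$. For each large $\la$ we construct a system with $\dim H\le3$ such that
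\begin{equation}\label{goal}
\dist(i\la,\spec\cA)\lesssim\la^\nu .
\end{equation}
The equivalence constants will be uniform, and all eigenvalues of $A$ will tend to infinity. The orthogonal sum over a sequence $\la_j\to\infty$ then satisfies (F) and $(\mathrm S_\nu)$ and has $A^{-1}$ compact, so Lemma \ref{lem:S} finishes the proof.

In $E_1\cup E_2$, put $m=\nu$, and define $n,\si,S$ by \eqref{n} and \eqref{sS}. Note that $m<1\wedge2\be$ and $n>0$. According as $m=\nu_3$, $\nu_1$ or $\nu_2$, equality holds in (a), (b) or (c) of \eqref{abc}. We claim that $n<2\al/\ga$. Otherwise $S\le s_0\le\si$ and $\la^n\ge s_0^\al$. The equality would then give
\[
\la^m\ge\min\{\la^{-2}s_0^{2\al+\be},\ s_0^{2\al-\be},\ \la^2s_0^{2\al+\be-2}\}=\la^{\mu_2\wedge\mu_3},
\]
contrary to Lemma \ref{lem:exp}(b). Here we used that $m=\nu_2<1$ forces $\al+\be<2$.

\medskip\noindent\textbf{Case (i): $E_1$.} Here $0<m<1$, so $n>1$. In Lemma \ref{lem:block} take $s_1=S$ and $s_3=(2\la^{2-n})^{1/\al}\asymp\la^{m/\be}$. Then $s_3\ll\si$ and $s_3\ll\la^2$, and $\ell(s_3)=\frac12(1-s_3/\la^2)$. The first term in \eqref{cost} is $\asymp\la^m$.

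If $m=\nu_1$, take $\ep=0$. The third term equals $\la^m$ by the equality in (b), and \eqref{goal} follows.

Suppose $m=\nu_2$. Then $\al<\be$, because $\nu_2=\mu_5\ge\mu$ when $\al=\be<1$. The equality in (c) reads $S^{2-\al-\be}=\la^{n+2-m}$, and
\[
n+2-m=4-m(\al+\be)/\be>2(2-\al-\be).
\]
So $S\gg\la^2$. Take $\ep=1/\ell(S)$, so that $|\ep|\asymp\la^nS^{\al-1}$. The third term in \eqref{cost} vanishes, and the second is $\asymp\la^{n+2}S^{\al+\be-2}=\la^m$. Comparing the first two terms shows that $\ep^2\asymp(s_3/S)^{\be-\al}\to0$, as required.

\medskip\noindent\textbf{Case (ii): $E_2$.} Here $m=\nu_3$, which may be nonpositive, and $n(2+\be/\al)=m+2$. Since $m<\mu_4$ and $m<2\be$, we have $2-2\al<n<1$. So $\al>\frac12$ and $\si\ll\la^2$. Take
\[
s_1=\si,\qquad\ep=1/\ell(\si)\asymp\la^{2n-2}\to0,\qquad s_3=(\la^n/2)^{1/(1-\al)}\asymp\la^{(2-m)/(1-\be)}.
\]
Then $s_3\gg\la^2$ and $\ell(s_3)=\frac12(\la^2/s_3-1)$. As in \eqref{Stau}, $m<\mu_5$ gives $s_3\gg S$. In \eqref{cost}, the first term is $\asymp\la^2s_3^{\be-1}\asymp\la^m$, the second is $\asymp\la^{n(2+\be/\al)-2}=\la^m$, and the third vanishes.

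\medskip\noindent\textbf{Case (iii): $E_4$.} Choose $0<n<2\al/\ga$ with $n(2+\be/\al)<2$. Then $n<1$ and $\si\le\la$. Take $s_1=\si$, $\ep=1/\ell(\si)\asymp\la^{2n-2}$, and $s_3=\la^L$ with $L\ge2$ large. Since $\al\ge1$, we have $|\ell(s_3)|\le\la^{-n}$. Since $\be<\al$, the first term in \eqref{cost} tends to zero. The second is $\asymp\la^{n(2+\be/\al)-2}\to0$, and the third vanishes.

\medskip\noindent\textbf{Case (iv): $E_5$.} Let $s=\la^{2/\ga}$ and $S>s$. On $\mathbb C^2$ take $A=\diag(s,S)$, $B=A^\be$, and
\[
C=A^{\al/2}\begin{pmatrix}1&-1\\-1&2\end{pmatrix}A^{\al/2},\qquad v=\big(1,(s/S)^{\al/2}\big),\qquad\text{so that}\quad Cv=\big(0,(sS)^{\al/2}\big).
\]
Let $O$ be the rotation taking $(1,0)$ to $v/\|v\|$, and put $A_1=OA^\ga O^*$. Then $A_1v=\la^2v$. Since $\al\ge\ga$, the entries of $A^{\ga/2}O^{\pm1}A^{-\ga/2}$ have modulus at most $1$. So $A_1\simeq A^\ga$ uniformly. Take $A_2=A$ if $\ga\ne1$, and $A_2=A_1$ if $\ga=1$.

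If $\al<\be$, Lemma \ref{lem:quasi} with $w=0$ and $g=B^{-1/2}Cv$ gives $\dist(i\la,\spec\cA)\lesssim s^\al S^{\al-\be}$. Otherwise $\al<1$. Then $U=(v/(i\la),v,-A_2^{-1}Cv,0)$ satisfies $\|U\|\ge1$ and
\[
\|(i\la-\cA)U\|=\la\|A_2^{-1/2}Cv\|\lesssim\la s^{\al/2}S^{(\al-1)/2},
\]
and we use \eqref{DS}. In both cases $\dist(i\la,\spec\cA)\to0$ if $S=S(\la)$ grows fast enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}{\rm(iii)}]
Let $a=\ga=1$. In Section \ref{sec:model}, the assumption $(a,\ga)\ne(1,1)$ was used only for $(\mathrm S_{\mu_3})$. Outside the square $[0,\frac12]^2$, the exponent $\mu_3$ may be omitted from \eqref{mu}: either $\al>\al_0$, or $\be>\frac12$ and $\mu_2<\mu_3$. On the square, $\omega_+\asymp s^{1/2}$, so \eqref{Delta} gives $(\mathrm S_{2\be})$. Together with $(\mathrm S_{\mu_2})$, this gives $(\mathrm S_{\tilde\mu})$. This proves the claim about (i). For (ii), use the model system with $a=1$ on the square and wherever $\mu\le0$ or $\nu=\mu$. Elsewhere use Cases (i)--(iv), all of which have $A_1=A_2$ when $\ga=1$.
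\end{proof}

\section{Applications}\label{sec:app}

Let $\Omega\subset\mathbb R^N$ be bounded and smooth, $H=L^2(\Omega)$, and $A=-\Delta$ with Dirichlet conditions. Below, $c,e,k,p$ are real symmetric, bounded, measurable, uniformly positive matrix functions, and $L_c=-\operatorname{div}(c\nabla\,\cdot\,)$ with Dirichlet conditions. By the Heinz inequality, $L_c^t\simeq A^t$ for $0\le t\le1$.

\medskip\noindent Example 1. Consider the hinged type III thermoelastic plate
\[
u_{tt}=-\Delta(a\Delta u)+L_cy_t,\qquad y_{tt}=-L_ey-L_cu_t-L_ky_t,
\]
where $a>0$ and $a,1/a\in L^\infty(\Omega)$. The operator $A_1$ is defined by the form $\int_\Omega a|\Delta u|^2$ on $H^2(\Omega)\cap H^1_0(\Omega)$. Then (F) holds with $(\al,\be,\ga)=(1,1,2)$, and $\nu=1$. By Theorem \ref{thm:F}, the semigroup is analytic, with no smoothness assumption on any coefficient. For constant coefficients, see \cite[Example 1]{DKLZ} and the references there.

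\medskip\noindent Example 2. In Example 1, replace $L_k$ by $L_k^\be$ with $0<\be<1$, and let $c$ be Lipschitz. Then $\cD(L_c)=\cD(A)$, so (D) holds, and $\mu=\be$. By Theorem \ref{thm:D}, the semigroup is exponentially stable and of Gevrey class $\delta>1/\be$. This extends \cite[Example 3]{DKLZ}. Here the parameters lie in $E_4$, so the conclusion cannot be drawn from (F) alone.

\medskip\noindent Example 3. For $0<\al,\be\le\frac12$, consider the coupled waves
\[
u_{tt}=-L_pu+L_c^\al y_t,\qquad y_{tt}=-L_ey-L_c^\al u_t-L_k^\be y_t .
\]
Then (D) holds with $\ga=1$, and $\mu=2\min\{2\al-\be,\,2\al+\be-1\}$. In particular, the semigroup is analytic for $\al=\be=\frac12$. If $p=e$ and $\be<2\al$, then Theorem \ref{thm:same} gives the exponent $2\min\{\be,2\al-\be\}$, whatever $c$ and $k$ are.

\section{Conclusion}\label{sec:con}

For every $\al,\be\ge0$ and $\ga>0$, we have found the best regularity shared by all systems \eqref{sys} in each of the following classes.
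\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c}
\hline
Class of systems&Optimal exponent $m$\\
\hline
(D)&$\mu$, given by \eqref{mu}\\
(F)&$\nu$, given by \eqref{nu}\\
(D) or (F), with $\ga=1$, $A_1=A_2$ and $\al,\be\le\frac12$&$2\min\{\be,2\al-\be\}$\\
\hline
\end{tabular}
\end{center}
If $m=1$, every semigroup in the class is analytic. If $0<m<1$, all of them are of Gevrey class $\delta$ if and only if $\delta>1/m$. If $m\le0$, the class contains a semigroup which is not differentiable. Outside the square $\al,\be\le\frac12$, the condition $A_1=A_2$ does not change the exponents. Optimality refers to the classes; we do not claim that each individual noncommuting system attains the exponent. For the elastic and damping operators, form equivalence costs no regularity, and the whole difference between $\mu$ and $\nu$ comes from weakening the hypothesis on the coupling.

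\end{document}
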